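\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{pro}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{open}[thm]{\bf Open Problem}
\newtheorem*{mthm}{\bf Main Theorem}
\newtheorem*{mcor}{\bf Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{\bf Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ecd}{ecd}
\DeclareMathOperator{\lcd}{lcd}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}

\title[\'Etale and coherent cohomological dimension]{On Lyubeznik's conjecture on \'etale and coherent cohomological dimension}
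\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be the complement of a closed subset $X\subsetneq\PP^n_k$, with $k$ algebraically closed. G. Lyubeznik conjectured (in \cite{l2}) that the \'etale and coherent cohomological dimensions of $U$ satisfy $\ecd(U)\geq n+\cd(U)$. We give an exact formula for $\ecd(U)$ with no hypothesis on $X$, and deduce the inequality for every $X$ in characteristic zero. In each positive characteristic, we use the stable part of Frobenius to show that it fails for smooth connected $X$, by an arbitrarily large amount. We also show that, in each positive characteristic, it holds for all closed subsets of $\PP^n_k$ exactly when $n\leq 3$.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field, let $X\subsetneq\PP^n_k$ be a closed subset, and let $U=\PP^n_k\setminus X$. The cohomological dimension $\cd(U)$ is the largest degree in which a quasi-coherent sheaf on $U$ has nonzero cohomology. The \'etale cohomological dimension $\ecd(U)$ is defined likewise with torsion \'etale sheaves, and $\ecd_\ell(U)$ with $\ell$-torsion sheaves, for a prime $\ell$. If $r$ equations define $X$ set-theoretically, then $U$ is a union of $r$ affine open sets, so
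$$r-1\geq\cd(U)\qquad\text{and}\qquad r-1\geq\ecd(U)-n.$$

These two bounds have a large literature. The number $\cd(U)$ was described by Ogus \cite{og} in characteristic zero (see also \cite{rsw}), and by Peskine and Szpiro \cite{ps}, Hartshorne and Speiser \cite{hs} and Lyubeznik \cite{l5} in positive characteristic. Lyubeznik \cite{l93} proved general bounds for $\ecd(U)$ and related it to the cohomology of $X$. The \'etale bound can be much the better of the two, as Bruns and Schw\"anzl \cite{bsc} found for determinantal varieties. In \cite{l2}, Lyubeznik conjectured that it is never the worse one.

\begin{open}\label{open1}
Is it true that $\ecd(U)\geq n+\cd(U)$?
\end{open}

The inequality makes sense for any variety $U$ of dimension $n$, but some restriction is needed: the blow-up of $\A^2$ at a point has $\ecd=2$ and $\cd=1$ (see also Remark \ref{stein}). For open subsets of $\PP^n_k$, the best result we know is that of Varbaro \cite{v}, who proved the inequality when $X$ is smooth and $\Char k=0$. As we recall, \cite{v} also reports an unpublished counterexample of Lyubeznik in positive characteristic, in which $X$ is reducible. We have not seen that example, and we claim no novelty for the mere existence of a reducible counterexample. Two cases were left: singular $X$ in characteristic zero, and irreducible $X$, in particular smooth $X$, in positive characteristic. In this paper we settle both.

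Our approach in characteristic $p$ is taken from Zhang's paper \cite{zh}. If Frobenius acts by $f$ on a graded module $M$ and multiplies degrees by $p$, then the stable part
$$M_s=\bigcap_{e\geq1}f^e(M)$$
lies in degree $0$. The idea of \cite{zh} is that this small piece controls the inverse system of the Frobenius pull-backs $F^e(M)$, hence local cohomology, while in degree $0$ one can compute on $X$ itself. We apply this to a class in $H^1(X,\cO_X)$ coming from an \'etale $\ZZ/p$-cover of $X$. Such a class is stable, so it forces $\cd(U)\geq n-2$ in every embedding. Cohomology with coefficients prime to $p$ need not detect the cover.

To exploit this we must control all torsion sheaves on $U$, and we do so with a single invariant. Let $Z\neq\emptyset$ be of finite type over $k$ and let $\ell\neq\Char k$ be a prime. For $z\in Z$, write $\dim z$ for the dimension of the closure of $z$. Write $H^i_z(Z,\FF_\ell)$ for the \'etale cohomology of the strict henselization at $z$ with support in the closed point. The rectified \'etale depth of $Z$, a notion going back to Grothendieck, is
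$$\delta_\ell(Z)=\min\{\,i+\dim z\ :\ z\in Z,\ H^i_z(Z,\FF_\ell)\neq0\,\}.$$

\begin{mthm}
Let $X$ and $U$ be as above, and let $C\subset\A^{n+1}_k$ be the affine cone over $X$ (the origin, if $X$ is empty).
\begin{enumerate}
\item For every prime $\ell\neq\Char k$ one has $\ecd_\ell(U)=2n-\delta_\ell(C)$, and $\ecd(U)$ is the largest of these numbers.
\item If $\Char k=0$, then $\ecd(U)\geq n+\cd(U)$. More precisely, $\ecd_\ell(U)\geq n+\cd(U)$ for every $\ell$, with equality for all but finitely many $\ell$.
\item If $\Char k=p>0$, then for all $d\geq2$ and $n\geq 2d+1$ there is a smooth connected $X\subset\PP^n_k$ of dimension $d$ with
$$\cd(U)=n-2\qquad\text{and}\qquad\ecd(U)-n=n-d-1.$$
\item If $\Char k=p>0$, then $\ecd(U)\geq n+\cd(U)$ holds for every closed $X\subsetneq\PP^n_k$ if and only if $n\leq3$.
\end{enumerate}
\end{mthm}

The point of (1) is that $X$ is arbitrary; we do not claim the smooth case, for which see \cite{l93}. In (3), the \'etale bound on the number of equations is only the codimension $n-d$, while the coherent bound is $n-1$. In fact the two invariants are independent, in the following sense.

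\begin{mcor}
Let $\Char k=p>0$ and let $a,b\geq2$ be any integers. Then there is an irreducible $X$ in some $\PP^n_k$ with $\cd(U)=n-a$ and $\ecd(U)=2n-b$.
\end{mcor}

On the other hand, a fixed $X$ defined over $\ZZ$ violates the inequality in only finitely many characteristics (Proposition \ref{largep}).

For smooth $X$ of codimension $c$ in characteristic $p$, the Barth-type theorem of \cite{hs} gives $\cd(U)\leq 2c-2$, and (1) gives $\ecd(U)-n\geq c-1$. Thus $\cd(U)\leq2(\ecd(U)-n)$ for smooth $X$. Part (3), with $n=2d+1$, shows that the factor $2$ cannot be lowered. We do not know what happens for singular $X$.

\begin{open}\label{open2}
In positive characteristic, is $\cd(U)\leq 2(\ecd(U)-n)$ for every $X$?
\end{open}

Section 2 contains the arguments that work in all characteristics, including the proof of (1). Section 3 treats characteristic zero, then brings in the stable part, constructs the examples, and completes the proofs.

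\section{A charac\-ter\-is\-tic-free formula}
Fix a prime $\ell\neq\Char k$ and put $\Lambda=\FF_\ell$. In this section a sheaf is a constructible \'etale sheaf of $\Lambda$-vector spaces; these suffice to compute $\ecd_\ell$. We ignore Tate twists. We write $D^{\leq a}$ and $D^{\geq a}$ for the middle perverse $t$-structure on bounded constructible complexes, and $\DD$ for Verdier duality. We need the following facts. The first five are in \cite[4.0, 4.1.1, 4.1.10, 4.2.8, 4.2.4]{bbd}, in this order, and the last is \cite[Th\'eor\`eme 1.9]{de}.

\begin{enumerate}
\item[(P1)] $K\in D^{\leq a}$ if and only if $\dim\Supp\mathcal{H}^t(K)\leq a-t$ for all $t$. Duality exchanges $D^{\leq a}$ and $D^{\geq -a}$. The number $\delta_\ell(Z)$ is the largest $\delta$ with $\Lambda_Z\in D^{\geq\delta}$.
\item[(P2)] If $W$ is affine and $K\in D^{\leq a}(W)$, then $H^t(W,K)=0$ for $t>a$.
\item[(P3)] If $i$ is a closed embedding defined locally by $r$ equations, then $i^*$ sends $D^{\geq a}$ to $D^{\geq a-r}$.
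\item[(P4)] If $K\in D^{\geq a}$ and $K'\in D^{\geq b}$, then $K\boxtimes K'\in D^{\geq a+b}$.
\item[(P5)] If $g:Z'\to Z$ is smooth of relative dimension $r$, then $g^*[r]$ is $t$-exact. Hence $\delta_\ell(Z')=\delta_\ell(Z)+r$ when $g$ is surjective.
\item[(P6)] Let $g$ be a morphism of schemes of finite type over a Noetherian base on which $\ell$ is invertible, and let $\cF$ be a sheaf. Over a dense open subset of the base, $Rg_*\cF$ is bounded and constructible, and commutes with every base change.
\end{enumerate}

Looking at generic points, one sees that every irreducible component of $Z$ has dimension at least $\delta_\ell(Z)$. For cones we have the following criterion.

\begin{lem}\label{cone}
Let $X\neq\emptyset$, let $C^\circ=C\setminus\{0\}$, and let $r\geq1$. Then $\delta_\ell(C)\geq r$ if and only if $\delta_\ell(X)\geq r-1$ and the reduced cohomology $\widetilde H^i(C^\circ,\Lambda)$ vanishes for $i\leq r-2$.
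\end{lem}

\begin{proof}
By (P5), $\delta_\ell(C^\circ)=\delta_\ell(X)+1$. Scalar multiplication $\A^1\times C\to C$ and homotopy invariance show that $C$ has the cohomology of a point. Hence $H^i_0(C,\Lambda)=\widetilde H^{i-1}(C^\circ,\Lambda)$.
\end{proof}

The next lemma turns cohomology of linear sections into cohomology of the whole space. It is in the spirit of the Basic Lemma of Beilinson and Nori. Let $Y\subset\PP^N_k$ be locally closed and let $\cF$ be a sheaf on $Y$. For $0\leq s\leq N+1$, (P6) gives a dense open subset $G_s$ of the Grassmannian of linear subspaces $\Pi$ of codimension $s$ on which all the numbers $\dim H^b(Y\cap\Pi,\cF)$ are constant. We call these numbers $h^b_s(\cF)$. For $s=N+1$ the subspace is empty and they are zero.

\begin{lem}\label{slice}
If $h^b_s(\cF)\neq0$, then $\ecd_\ell(Y)\geq b+s$.
\end{lem}

\begin{proof}
Consider all triples $(\cF,b,s)$ with $h^b_s(\cF)\neq0$. They satisfy $b+s\leq2N$. Choose one with $b+s$ maximal and, subject to this, with $s$ minimal. It is enough to show that $s=0$.

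Suppose that $s\geq1$. By maximality, $h^b_{s+1}(\cF)=0$. Fix $r\geq2$ with $r>h^b_{s-1}(\cF)$. Choose a flag $\Pi_{s-1}\supset\Pi_s\supset\Pi_{s+1}$ with $\Pi_j\in G_j$, and a linear space $B$ of codimension $2$ with $B\cap\Pi_{s-1}=\Pi_{s+1}$. Some hyperplane through $B$ cuts out $\Pi_s$ on $\Pi_{s-1}$. Hence all but finitely many hyperplanes through $B$ cut out a member of $G_s$. Let $H_1,\dots,H_r$ be distinct such hyperplanes, and let $H$ be their union.

The conditions $\Pi\in G_{s-1}$, $\Pi\cap H_j\in G_s$ and $\Pi\cap B\in G_{s+1}$ define an open set of subspaces $\Pi$ of codimension $s-1$. It contains $\Pi_{s-1}$, so it is dense. Take $\Pi$ in this set and put $Y'=Y\cap\Pi$. There is an exact sequence
$$0\to\cF|_{Y'\cap H}\to\bigoplus_{j=1}^r\cF|_{Y'\cap H_j}\to(\cF|_{Y'\cap B})^{\oplus(r-1)}\to0.$$
Since $H^b(Y'\cap B,\cF)=0$, it gives
$$\dim H^b(Y'\cap H,\cF)\geq r>\dim H^b(Y',\cF).$$
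Let $\cF'$ be the kernel of $\cF\to\cF|_{Y\cap H}$. The last inequality shows that $H^{b+1}(Y',\cF')\neq0$. Thus $h^{b+1}_{s-1}(\cF')\neq0$, contrary to the minimality of $s$.
\end{proof}

We now treat open subsets of smooth affine varieties. The upper bound is proved by reduction to the diagonal, a device we borrow from the connectedness theorems in \cite{fl}.

\begin{pro}\label{affine}
Let $W\subset\A^N_k$ be a smooth connected closed subvariety of dimension $m$. Let $\emptyset\neq Z\subsetneq W$ be closed, let $j:V=W\setminus Z\to W$ be the inclusion, and put $a=2m-1-\delta_\ell(Z)$.
\begin{enumerate}
\item[(i)] $Rj_*\cF\in D^{\leq a}$ for every sheaf $\cF$ on $V$, and $Rj_*\Lambda\notin D^{\leq a-1}$.
\item[(ii)] There is an $s\geq0$ such that $H^{a-s}(V\cap\Pi,\Lambda)\neq0$ for a general affine subspace $\Pi\subset\A^N_k$ of codimension $s$.
\item[(iii)] $\ecd_\ell(V)=a$.
\end{enumerate}
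\end{pro}

\begin{proof}
Write $\delta=\delta_\ell(Z)$ and let $i:Z\to W$ be the inclusion. Since $\delta\leq m-1$, we have $m\leq a$.

(i) Put $K=j_!\cF$. Then $K\in D^{\leq m}$, so $\DD K\in D^{\geq-m}$. By (P4),
$$\DD K\boxtimes i_*\Lambda_Z\in D^{\geq\delta-m}(W\times W).$$
The restriction of this complex to the diagonal is $i_*i^*\DD K$. The diagonal is locally defined by $m$ equations, so $i^*\DD K\in D^{\geq\delta-2m}$ by (P3). Dually, $i^!K\in D^{\leq a+1}$. The triangle $K\to Rj_*\cF\to i_*i^!K[1]$ now gives $Rj_*\cF\in D^{\leq a}$.

Suppose that $Rj_*\Lambda\in D^{\leq a-1}$. The triangle $Rj_*\Lambda[-1]\to i_*i^!\Lambda_W\to\Lambda_W$ gives $i^!\Lambda_W\in D^{\leq a}$. Since $W$ is smooth, $i^!\Lambda_W[2m]=\DD\Lambda_Z$. Hence $\Lambda_Z\in D^{\geq2m-a}=D^{\geq\delta+1}$, which contradicts (P1).

(ii) Put $L=Rj_*\Lambda$. By (i) and (P1), there is a $t$ such that $\mathcal{H}^t(L)$ is nonzero and has support of dimension $s=a-t$. A general $\Pi$ of codimension $s$ contains a closed point $z$ with $\mathcal{H}^t(L)_z\neq0$. It also meets the support of each cohomology sheaf of $L$ in codimension at least $s$. Therefore $L'=L|_{W\cap\Pi}$ lies in $D^{\leq t}$.

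The universal family of the sections $W\cap\Pi$ is smooth over $W$. Smooth base change and (P6), applied to this family, give for general $\Pi$
$$H^t(V\cap\Pi,\Lambda)=H^t(W\cap\Pi,L').$$
Let $u$ be the inclusion of the complement of $z$ in $W\cap\Pi$. By (P1), $u_!u^*L'\in D^{\leq t}$. By (P2), this complex has no cohomology in degree $t+1$. So $H^t(W\cap\Pi,L')$ maps onto $\mathcal{H}^t(L)_z\neq0$.

(iii) The upper bound follows from (i) and (P2). The lower bound follows from (ii) and Lemma \ref{slice}.
\end{proof}

\begin{thm}\label{formula}
With $X,U,C$ as in the Main Theorem, $\ecd_\ell(U)=2n-\delta_\ell(C)$.
\end{thm}

\begin{proof}
Apply Proposition \ref{affine} with $W=\A^{n+1}_k$ and $Z=C$. Then $a=2n+1-\delta_\ell(C)$, and we must show that $e=\ecd_\ell(U)$ equals $a-1$. The projection $\pi:V\to U$ is a $\mathbb{G}_m$-torsor, so each sheaf $\cF$ on $U$ has a Gysin sequence
\begin{equation}\label{gysin}
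H^t(U,\cF)\to H^t(V,\pi^*\cF)\to H^{t-1}(U,\cF)\to H^{t+1}(U,\cF).
\end{equation}
Take $\cF$ with $H^e(U,\cF)\neq0$ and $t=e+1$. Then $H^{e+1}(V,\pi^*\cF)\neq0$, so $e\leq a-1$.

For the reverse inequality, let $s$ be as in Proposition \ref{affine}(ii). If $s=0$, then $H^a(V,\Lambda)\neq0$, and (\ref{gysin}) gives $e\geq a-1$.

If $s\geq1$, a general affine subspace $\Pi$ of codimension $s$ misses the origin. Its linear span and its space of directions give linear subspaces $P'\supset P''$ of $\PP^n_k$. These are general of codimensions $s-1$ and $s$, and $\pi$ identifies $V\cap\Pi$ with $(U\cap P')\setminus P''$. The Gysin sequence of a smooth divisor reads
$$H^{a-s}(U\cap P',\Lambda)\to H^{a-s}(V\cap\Pi,\Lambda)\to H^{a-s-1}(U\cap P'',\Lambda).$$
The middle term is nonzero, so one of the outer terms is nonzero. In either case Lemma \ref{slice} gives $e\geq a-1$.
\end{proof}

We can now restate Open Problem \ref{open1} in terms of local cohomology. In the setting of Proposition \ref{affine}, let $I$ be the ideal of $Z$ and put
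$$\lcd(I)=\max\{t:H^t_I(\cO(W))\neq0\}.$$
Every quasi-coherent sheaf on $V$ is a quotient of a free one, and $H^t(V,\cO_V)=H^{t+1}_I(\cO(W))$ for $t\geq1$. Hence $\cd(V)=\lcd(I)-1$. Thus $\ecd_\ell(V)\geq m+\cd(V)$ is equivalent to
\begin{equation}\label{star}
\lcd(I)\leq m-\delta_\ell(Z).
\end{equation}
For $W=\A^{n+1}_k$ and $Z=C$, the same argument with the sheaves $\cO_U(r)$ gives $\cd(U)=\lcd(I)-1$. By Theorem \ref{formula}, the inequality $\ecd_\ell(U)\geq n+\cd(U)$ is then also equivalent to (\ref{star}), and the cases of equality correspond.

\begin{pro}\label{small}
One always has $\lcd(I)\leq m-\min\{\delta_\ell(Z),2\}$. If $m\leq4$, then (\ref{star}) holds.
\end{pro}

\begin{proof}
Put $\delta=\delta_\ell(Z)$. We may test the vanishing of local cohomology in the completed local rings $A$ of $W$ at the closed points $z\in Z$. By Grothendieck vanishing, $\lcd(I)\leq m$. If $\delta\geq1$, then $\dim A/IA\geq1$, and $H^m_I(A)=0$ by the Hartshorne--Lichtenbaum theorem.

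Let $\delta\geq2$. Then $\dim A/IA\geq2$ and $H^0_z(Z,\Lambda)=H^1_z(Z,\Lambda)=0$. So the henselization of $Z$ at $z$ has connected punctured spectrum. The same holds for $A/IA$, because the minimal primes of an excellent henselian local ring stay prime in its completion. The second vanishing theorem \cite{og,ps,hl} says that these two properties of $A/IA$ imply $H^{m-1}_I(A)=0$, for any complete regular local ring $A$ of dimension $m$ that contains a field and has separably closed residue field. This proves the first assertion.

If $m\leq4$, the only case left is $m=4$ and $\delta=3$. Then $Z$ is a divisor, so $\lcd(I)=1$.
\end{proof}

\section{Stable parts and the proof of the main theorem}
We begin with characteristic zero.

\begin{pro}\label{zero}
Let $W$ and $Z$ be as in Proposition \ref{affine}, with $\Char k=0$. Then (\ref{star}) holds for every $\ell$, with equality for all but finitely many $\ell$.
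\end{pro}

\begin{proof}
Both sides of (\ref{star}) are unchanged by extensions of algebraically closed fields. So we may take $k=\mathbb{C}$ and, by Artin's comparison theorem, use the classical topology. Define $\delta_\QQ(Z)$ as the largest $\delta$ with $\QQ_Z\in D^{\geq\delta}$. Ogus' theorem, in the topological form given in \cite{rsw}, states that
$$\lcd(I)=m-\delta_\QQ(Z).$$

Let $\omega$ be the Verdier dualizing complex of $Z$ with integer coefficients. For a field $E$ we have $\DD E_Z=\omega\otimes^LE$. By (P1), the numbers $-\delta_\QQ(Z)$ and $-\delta_\ell(Z)$ are the values of
$$\max_t\,\bigl(t+\dim\Supp\mathcal{H}^t(\omega\otimes^LE)\bigr)$$
for $E=\QQ$ and $E=\FF_\ell$. The stalks of the sheaves $\mathcal{H}^t(\omega)$ are finitely generated groups, and only finitely many occur up to isomorphism. By the universal coefficient theorem, each support for $\QQ$ is contained in the corresponding support for $\FF_\ell$. The supports agree if no stalk has $\ell$-torsion. Hence $\delta_\ell(Z)\leq\delta_\QQ(Z)$, with equality for all but finitely many $\ell$.
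\end{proof}

\begin{rem}\label{stein}
The smoothness of $W$ matters, even when $V$ is smooth. One sees this from non-affine Stein varieties of the kind found by Serre and Neeman \cite{ne}. Let $B$ be a complex abelian variety of dimension $g\geq1$, let $\mathcal{L}$ be ample on $B$, and let $B^\natural\to B$ be the universal vector extension. Let $V$ be the pull-back to $B^\natural$ of the $\mathbb{G}_m$-torsor of $\mathcal{L}$.

The variety $V$ is affine over a punctured cone, so it is quasi-affine. It is Stein, because $B^\natural$ is biholomorphic to $(\mathbb{C}^*)^{2g}$. Hence $\ecd(V)\leq\dim V$, by comparison and the Stein version of (P2) \cite[10.3.8]{ks}. But $V\to B$ is affine, and the direct image of $\cO_V$ has a direct summand that is an increasing union of iterated extensions of $\mathcal{L}^{-1}$. Since $\mathcal{L}^{-1}$ has cohomology exactly in degree $g$, we get $\cd(V)=g$.
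\end{rem}

In the next three results $\Char k=p>0$. We give $X$ its reduced structure, with ideal $I\subset R=k[x_0,\dots,x_n]$, and we put $\mathfrak{m}=(x_0,\dots,x_n)$. The following lemma is the part of the method of \cite{zh} that we need. Statements of this kind go back to \cite{hs} and \cite{l5}.

\begin{lem}\label{stable}
If $i\geq1$ and $H^i(X,\cO_X)_s\neq0$, then $H^{n-i}_I(R)\neq0$. In particular, if $X$ is connected and $H^1_{\text{\rm\'et}}(X,\ZZ/p)\neq0$, then $\cd(U)\geq n-2$.
\end{lem}

\begin{proof}
Let $M=H^{i+1}_{\mathfrak m}(R/I)$ and $q=p^e$. Since Frobenius is flat on $R$, we have $F^e(M)=H^{i+1}_{\mathfrak m}(R/I^{[q]})$. Let $X_q$ be the subscheme defined by $I^{[q]}$. In degree $0$, the natural map $F^e(M)\to M$ is the restriction
$$H^i(X_q,\cO_{X_q})\to H^i(X,\cO_X).$$
The $q$-th power map of $\cO_X$ factors through $\cO_{X_q}$. So the image of this restriction contains $H^i(X,\cO_X)_s$ for every $e$. By graded local duality, the maps
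$$\Ext^{n-i}_R(R/I,R)_{-n-1}\to\Ext^{n-i}_R(R/I^{[q]},R)_{-n-1}$$
are all nonzero. Their kernels form an increasing chain of proper subspaces of a finite dimensional space. Hence some element survives in the direct limit $H^{n-i}_I(R)$.

If $X$ is connected, then $H^0(X,\cO_X)=k$. The Artin--Schreier sequence then embeds $H^1_{\text{\'et}}(X,\ZZ/p)$ in the Frobenius-fixed elements of $H^1(X,\cO_X)$, and these are stable. So $\lcd(I)\geq n-1$.
\end{proof}

The smooth examples are Godeaux--Serre varieties. The choice of embedding matters: we use a $p$-power of the natural polarization, which creates no cohomology prime to $p$ on the punctured cone.

\begin{pro}\label{smooth}
For $d\geq2$ and $n\geq2d+1$ there is a smooth connected $X\subset\PP^n_k$ of dimension $d$ such that $H^1_{\text{\rm\'et}}(X,\ZZ/p)\neq0$ and $\delta_\ell(C)=d+1$ for every $\ell\neq p$.
\end{pro}

\begin{proof}
Let $G=\ZZ/p$. By Serre's construction \cite[Proposition 15]{se}, there are a linear action of $G$ on some $\A^{N+1}_k$ and a $G$-stable smooth connected complete intersection $Y\subset\PP^N_k$ of dimension $d$ on which $G$ acts freely. Put $X=Y/G$. The connected $G$-torsor $Y\to X$ gives a nonzero class in $H^1_{\text{\'et}}(X,\ZZ/p)$.

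The bundle $\cO_Y(1)$ descends to an ample line bundle $\mathcal{L}$ on $X$. Choose a power $q$ of $p$ such that $\mathcal{L}^q$ is very ample. Since $n\geq2d+1$, a general projection or a linear inclusion embeds $X$ in $\PP^n_k$ with $\cO_X(1)=\mathcal{L}^q$.

Let $C_Y$ be the affine cone over $Y$. The schemes $C_Y^\circ/G$ and $C^\circ$ are the complements of the zero sections in the total spaces of $\mathcal{L}^{-1}$ and $\mathcal{L}^{-q}$. The fibrewise $q$-th power map between them is a universal homeomorphism. As $\ell$ is prime to the order of $G$, we obtain
$$\widetilde H^i(C^\circ,\FF_\ell)=\widetilde H^i(C_Y^\circ,\FF_\ell)^G.$$
The cone $C_Y$ is defined by $N-d$ equations in $\A^{N+1}_k$, so $\delta_\ell(C_Y)\geq d+1$ by (P3). By Lemma \ref{cone}, the groups above vanish for $i\leq d-1$. Since $X$ is smooth, $\delta_\ell(X)=d$. A second use of Lemma \ref{cone} gives $\delta_\ell(C)\geq d+1=\dim C$.
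\end{proof}

This argument does not reach $\PP^4_k$. A general projection of a surface to $\PP^4_k$ usually has isolated double points, and these lower $\delta_\ell$. We use instead $p$ conic bundles whose reducible fibres encode the addition table of $\ZZ/p$.

\begin{pro}\label{p4}
There is a connected surface $X\subset\PP^4_k$ such that $H^1_{\text{\rm\'et}}(X,\ZZ/p)\neq0$ and $\delta_\ell(C)=3$ for every $\ell\neq p$.
\end{pro}

\begin{proof}
\emph{Step 1: the construction.} Use coordinates $[x_0:x_1:z:y_0:y_1]$, and write $x=(x_0,x_1)$ and $y=(y_0,y_1)$. For $c\in\FF_p$ put
$$\alpha(t)=t_1^p-t_0^{p-1}t_1,\qquad\beta_c(t)=t_0^{p+2}+c\,t_1^2\alpha(t).$$
The zeros of $\alpha$ on $\PP^1$ are the points $[1:a]$ with $a\in\FF_p$, and $\beta_c(1,a)=1$. For $t=[t_0:t_1]$ define the plane conic
$$Q_{t,c}=\bigl\{[ut_0:ut_1:z:vt_0:v(t_1+ct_0)]\ :\ \alpha(t)z^2=\beta_c(t)uv\bigr\}.$$
It does not depend on the scaling of $t$, since $\deg\beta_c=\deg\alpha+2$. Let
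$$S_c=\{(t,w)\in\PP^1\times\PP^4:w\in Q_{t,c}\}.$$
This is a hypersurface in a $\PP^2$-bundle over $\PP^1$. Let $S$ be the disjoint union of the $S_c$, let $\nu:S\to\PP^4_k$ be the projection, and let $X=\nu(S)$.

Put $o=[0:0:1:0:0]$, $L=\{y=0,\,z=0\}$ and $L'=\{x=0,\,z=0\}$. For $a,b\in\FF_p$, let $A_a$ be the line through $o$ and $[1:a:0:0:0]$, and let $B_b$ be the line through $o$ and $[0:0:0:1:b]$. Let $\Gamma$ be the union of the $2p+2$ lines $L,L',A_a,B_b$. We record three facts.
\begin{enumerate}
\item[(a)] A point $w\neq o$ has at most one preimage in each $S_c$, since a nonzero $x$ or $y$ determines $t$. The preimages of $o$ in $S_c$ are the $p$ points $([1:a],o)$. So $\nu$ is finite, and $X$ has pure dimension $2$.
\item[(b)] On $S_c$, the equation $uv=0$ forces $z=0$ or $\alpha(t)=0$. Hence $\Gamma_c=S_c\cap\nu^{-1}(\Gamma)$ is the locus $uv=0$. It consists of two sections, mapping isomorphically onto $L$ and $L'$, and of the $p$ fibres $Q_{[1:a],c}=A_a\cup B_{a+c}$. In particular $\Gamma_c$ is connected and maps onto $\Gamma$.
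\item[(c)] A point of $X\setminus\Gamma$ has exactly one preimage in $S$. Indeed, it has $x\neq0$ and $y\neq0$. If $x_0\neq0$, then $c=y_1/y_0-x_1/x_0$. If $x_0=0$, then $t=[0:1]$, and the equation of the conic gives $c=z^2/(x_1y_1)$.
\end{enumerate}

\emph{Step 2: the first cohomology.} Let $E$ be any finite abelian group. We claim that $X$ is connected and
\begin{equation}\label{h1}
H^1_{\text{\'et}}(X,E)=\Hom(\ZZ/p,E).
\end{equation}
Every plane conic is connected and has no $H^1$ with coefficients in $E$. By proper base change for $S_c\to\PP^1$, the surface $S_c$ is connected and $H^1(S_c,E)=0$. By (b), $X$ is connected. By (c), the sequence of \'etale sheaves
$$0\to E_X\to\nu_*E_S\oplus E_\Gamma\to\bigoplus_c\nu_*E_{\Gamma_c}\to0$$
is exact, as one checks on stalks. Its last map is surjective on global sections, because each $\Gamma_c$ is connected. Therefore
$$H^1(X,E)=\ker\Bigl(H^1(\Gamma,E)\to\bigoplus_cH^1(\Gamma_c,E)\Bigr).$$

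For a union of smooth rational curves, $H^1(-,E)$ is the first cohomology of the incidence graph of the components and the singular points. Up to subdivision, the graph of $\Gamma$ has three vertices $L,o,L'$, with edges $A_a$ from $L$ to $o$ and edges $B_b$ from $o$ to $L'$. So a class on $\Gamma$ is a pair of functions $\varphi,\psi:\FF_p\to E$, each taken modulo constants. We normalize by $\varphi(0)=\psi(0)=0$.

The graph of $\Gamma_c$ consists of the $p$ paths $A_aB_{a+c}$ from $L$ to $L'$, which are disjoint except at their ends. So the class vanishes on $\Gamma_c$ exactly when $\varphi(a)+\psi(a+c)$ is independent of $a$. For $c=0$ this says that $\psi=-\varphi$. The remaining conditions then say that $\varphi(a+c)=\varphi(a)+\varphi(c)$. This proves (\ref{h1}).

\emph{Step 3: the depth.} Fix $\ell\neq p$. For a closed point $w$, call the punctured spectrum of the henselization at $w$ the punctured germ. By (P3), $\delta_\ell(S)\geq2$, so the punctured germs of $S$ are connected. Since $\nu$ is finite, the punctured germ of $X$ at $w$ is the union of the images of the punctured germs of $S$ at the preimages of $w$.

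If $w\notin\Gamma$, there is one such image. If $w\in\Gamma\setminus\{o\}$, there are $p$ of them, and by (a) and (b) each contains the punctured germ of $\Gamma$. If $w=o$, they are indexed by the pairs $(a,c)$, and the one with index $(a,c)$ contains the punctured germs of $A_a$ and $B_{a+c}$. Thus every $A_a$ is joined to every $B_b$. In all three cases the punctured germ of $X$ is connected.

It follows that $H^0_w(X,\FF_\ell)=H^1_w(X,\FF_\ell)=0$ at closed points. At points with $\dim w=1$ we have $H^0_w(X,\FF_\ell)=0$, since $X$ has pure dimension $2$. Hence $\delta_\ell(X)=2$.

Finally, $C^\circ$ is connected, and the Gysin sequence of $C^\circ\to X$ contains
$$H^1(X,\FF_\ell)\to H^1(C^\circ,\FF_\ell)\to H^0(X,\FF_\ell)\to H^2(X,\FF_\ell).$$
The first group is zero by (\ref{h1}). The last map sends $1$ to the hyperplane class, up to sign, and this class is nonzero on the line $L\subset X$. So $H^1(C^\circ,\FF_\ell)=0$, and Lemma \ref{cone} gives $\delta_\ell(C)=3$.
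\end{proof}

\begin{rem}\label{join}
Replace $X\subset\PP^n_k$ by its projective cone in $\PP^{n+1}_k$. This replaces $C$ by $C\times\A^1$, so each $\delta_\ell(C)$ goes up by one, by (P5). The number $\lcd(I)$ is unchanged, by faithful flatness. Hence $\cd(U)$ and all the numbers $\ecd_\ell(U)-n$, for $\ell\neq\Char k$, are unchanged.
\end{rem}

\begin{proof}[Proof of Main Theorem]
(1) The formula is Theorem \ref{formula}. Since $\delta_\ell(C)\leq n$, it gives $\ecd_\ell(U)\geq n$. In characteristic $p$, a $p$-torsion sheaf on $U$ has no cohomology above degree $\dim U=n$ \cite[Expos\'e X, \S5]{sga4}. So such sheaves do not affect $\ecd(U)$.

(2) Apply Proposition \ref{zero} to $C\subset\A^{n+1}_k$, and use the equivalence stated after (\ref{star}).

(3) Take $X$ from Proposition \ref{smooth}. By (1), $\ecd(U)=2n-d-1$. Lemma \ref{stable} gives $\cd(U)\geq n-2$, and Proposition \ref{small} gives $\cd(U)\leq n-2$.

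(4) For $n\leq3$, apply Proposition \ref{small} with $m=n+1$. For $n=4$, take $X$ from Proposition \ref{p4}. Then $\ecd(U)=5$ by (1), and $\cd(U)=2$ as in (3). By Remark \ref{join}, for every $n\geq4$ there is an $X\subset\PP^n_k$ with $\ecd(U)=n+1$ and $\cd(U)=2$.
\end{proof}

\begin{proof}[Proof of Corollary]
Taking the projective cone preserves irreducibility. By Remark \ref{join}, it raises both $n-\cd(U)$ and $2n-\ecd(U)$ by one. So we may assume that $\min\{a,b\}=2$. For $a=b=2$, take a line in $\PP^2_k$. For $a=2<b$, use part (3) of the Main Theorem with $d=b-1$.

For $b=2<a$, fix a prime $\ell\neq p$ and let $X$ be the $\ell$-th Veronese embedding of $\PP^{a-1}_k$. Its coordinate ring is Cohen--Macaulay of dimension $a$. By the vanishing theorem of Peskine and Szpiro \cite[III.4.1]{ps}, $\lcd(I)$ therefore equals the height $n+1-a$ of $I$, so $\cd(U)=n-a$. Lemma \ref{cone} gives $\delta_{\ell'}(C)\geq2$ for every prime $\ell'\neq p$. The map $\A^a\setminus\{0\}\to C^\circ$ is a connected \'etale $\ZZ/\ell$-cover, so the same lemma gives $\delta_\ell(C)=2$. Hence $\ecd(U)=2n-2$.
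\end{proof}

We end by showing that the counterexamples have to vary with $p$.

\begin{pro}\label{largep}
Let $0\neq I\subset(x_0,\dots,x_n)\subset\ZZ[x_0,\dots,x_n]$ be a homogeneous ideal, and let $U_p$ be the complement of its zero set in $\PP^n$ over $\overline{\FF}_p$. Then $\ecd(U_p)\geq n+\cd(U_p)$ for all but finitely many $p$.
\end{pro}

\begin{proof}
Write $I_0,C_0$ for the ideal and the cone over $\overline{\QQ}$, and $I_p,C_p$ for those over $\overline{\FF}_p$. Fix a prime $\ell$, and let $j$ be the inclusion of the complement of the cone in $\A^{n+1}$ over $\ZZ[1/\ell]$. After inverting finitely many primes, $Rj_*\FF_\ell$ commutes with base change, by (P6), and the supports of its cohomology sheaves have constant fibre dimension. By (P1) and Proposition \ref{affine}(i), $\delta_\ell(C_p)=\delta_\ell(C_0)$ for large $p$.

Put $M^t=H^t_I(\ZZ[x_0,\dots,x_n])$. Only finitely many of these modules are nonzero, and each has finitely many associated primes \cite{bblsz}. So a large prime $p$ is a nonzerodivisor on all of them, and $H^t_I(\FF_p[x_0,\dots,x_n])=M^t/pM^t$. For $t>\lcd(I_0)$, the group $M^t$ is torsion and has no $p$-torsion, so this quotient is zero. By Proposition \ref{zero},
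$$\lcd(I_p)\leq\lcd(I_0)\leq n+1-\delta_\ell(C_0)=n+1-\delta_\ell(C_p).$$
This is (\ref{star}) over $\overline{\FF}_p$.
\end{proof}

\end{document}
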